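\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\title{Universal star products in a fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ammar, Chloup and Gutt proved unicity at order $3$ for the star products which are given, in all dimensions, by polynomials without loops in the Poisson tensor, the curvature and their covariant derivatives. We fix the dimension $d\ge2$ and drop the polynomial and no-loop hypotheses. We prove that unicity at order $n$ then holds if and only if $n\le2$, or $n=3$ and $d\ge4$. In each dimension $d\ge 4$ we give an infinite dimensional family of universal star products, no two of which are related by an equivalence depending locally and smoothly on the Poisson structure. We also show that a star product depending functorially on the Poisson structure and the connection is automatically polynomial up to order $d/2$.
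\end{abstract}

\section{Introduction}

Let $(M,\Lambda)$ be a Poisson manifold of dimension $d$ and let $\nabla$ be a torsionfree connection on $M$, with curvature $R$. Functions are real valued. A star product is an associative product $f*g=fg+\sum_{r\ge1}\nu^rC_r(f,g)$ on $C^\infty(M)[[\nu]]$, where the $C_r$ are bidifferential operators vanishing on constants and the skewsymmetric part of $C_1$ is $\Lambda$. When a multidifferential operator is expanded in the symmetrised covariant derivatives of its arguments, the coefficients are contravariant tensors, called its associated tensors.

\begin{defi}\cite{ACG}
A contravariant tensor is {\bf universal of degree $n$} if it is a linear combination, with constant coefficients, of contractions of $n$ factors $\nabla^j\Lambda$ with some factors $\nabla^jR$. It is {\bf of no-loop type} if no factor is contracted with itself. A star product is universal if the tensors associated to each $C_r$ are universal of degree $r$.
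\end{defi}

In \cite{ACG} the no-loop condition is part of the definition of a universal star product. Here loops are allowed unless we say otherwise.

Kontsevich's formality theorem \cite{K2}, globalised as in \cite{CFT} or \cite{D1}, yields a universal star product of no-loop type. Ammar, Chloup and Gutt \cite{ACG} showed that any two such products, defined in all dimensions, are equivalent at order $3$. Their proof reduces to $49$ cochains, which are tested on examples in dimensions $4$ and $7$. We work in a single dimension and with a larger class of star products. The connection cannot be dispensed with \cite{KT}.

\begin{defi}
A {\bf functorial tensor of degree $n$ in dimension $d$} is a rule which gives a contravariant tensor field $P(\Lambda,\nabla)$, of fixed type, for each triple $(M,\Lambda,\nabla)$ with $\dim M=d$, so that
\begin{enumerate}
\item $P$ commutes with diffeomorphisms and with restriction to open sets;
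\item $P$ sends smooth families of pairs $(\Lambda,\nabla)$ to smooth families of tensor fields;
\item $P(s\Lambda,\nabla)=s^nP(\Lambda,\nabla)$ for $s\in\R$.
\end{enumerate}
An operator is functorial of degree $n$ if its associated tensors are. A star product is {\bf functorial} if each $C_r$ is functorial of degree $r$. Two functorial star products are {\bf equivalent at order $n$} if $T(f*g)\equiv Tf*'Tg \bmod \nu^{n+1}$ for some $T=\Id+\sum_{r\ge1}\nu^rT_r$ with $T_r$ functorial of degree $r$.
\end{defi}

These are natural operators in the sense of \cite{KMS}; we avoid the word because ``natural star product'' has another meaning in \cite{ACG}. We determine the whole range in which unicity holds.

\begin{theorem}\label{thm:range}
Let $d\ge2$ and $n\ge1$. All functorial star products in dimension $d$ are equivalent at order $n$ if and only if
\[
n\le2,\qquad\text{or}\qquad n=3\ \text{ and }\ d\ge4 .
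\]
In every other case there are two universal star products of no-loop type in dimension $d$ which are not equivalent at order $n$.
\end{theorem}

The tool behind the positive part also shows that the polynomial hypothesis of \cite{ACG} is automatic. The usual argument for this kind of statement \cite{KMS} does not apply directly, because the jets of Poisson structures form a singular space.

\begin{theorem}\label{thm:univ}
Let $d\ge2n$. Every functorial tensor of degree $n$ in dimension $d$ is universal, and a universal tensor of degree $n$ which vanishes in dimension $d$ vanishes in every dimension. Hence, modulo $\nu^{n+1}$, every functorial star product in dimension $d$ extends uniquely to a universal one in all dimensions, and so does every equivalence.
\end{theorem}

The negative part rests on the graph complex $\mathrm{GC}_2$. Its cocycles of degree $0$ deform Poisson structures \cite{K1}, and $H^0(\mathrm{GC}_2)$ is the Grothendieck--Teichm\"uller Lie algebra \cite{W1}. Such a cocycle is a series $\gamma=\sum_{w\ge3}\gamma_w$, where $\gamma_w$ is a combination of connected simple graphs with $w+1$ vertices, all at least trivalent, and $2w$ edges. Every class has a representative whose graphs have no cut vertex (\cite{CGV}, \cite[Appendix F]{W1}), and we use only those. For odd $w$, let $c_w(\gamma)$ be the coefficient of the wheel with $w$ spokes. Every sequence $(c_3,c_5,\dots)$ occurs \cite[Proposition 9.1]{W1}. Each $\gamma$ gives a universal star product $*^\gamma$ of no-loop type, defined in all dimensions (section \ref{sec:wheels}).

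\begin{defi}
A {\bf local equivalence at order $n$ in dimension $d$} between $*$ and $*'$ is a rule which gives, for each Poisson structure $\Lambda$ on an open set of $\R^d$, an equivalence $T^\Lambda=\Id+\sum_{r=1}^n\nu^rT_r^\Lambda$ modulo $\nu^{n+1}$ between the two products defined by the standard flat connection. The $T_r^\Lambda$ are differential operators of bounded order, which commute with restriction to open sets and are smooth in smooth families.
\end{defi}

No covariance, homogeneity or polynomial form is required here. An equivalence of functorial star products restricts to a local equivalence.

\begin{theorem}\label{thm:wheels}
If $*^\gamma$ and $*^{\tilde\gamma}$ are locally equivalent at order $n$ in some dimension $d\ge4$, then $c_w(\gamma)=c_w(\tilde\gamma)$ for all odd $w<n$.
\end{theorem}

The closest earlier results concern formality morphisms rather than star products. Dolgushev \cite{D2} classified the stable formality morphisms up to homotopy. The relation of the wheel coefficients to the Duflo map comes from \cite{K3,W2}, and their action on the cohomology of the sheaf of polyvector fields is computed in \cite{DRW}. These results use polyvector fields of all degrees, whereas a star product sees only Poisson bivectors. For the deformation given by the tetrahedron, the absence of a primitive at the level of graphs is studied in \cite{BBK}. For Nambu brackets in dimensions $3$ and $4$ a primitive exists, as a differential polynomial in the density and the Casimirs \cite{BLK,JSK}. Theorem \ref{thm:wheels} shows that in dimension $4$ there is no local formula valid for all Poisson structures.

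Theorem \ref{thm:wheels} does not say that the two products are inequivalent on some given manifold. We do not classify the functorial star products of a fixed dimension at all orders, and we do not know whether the $*^\gamma$ are all equivalent in dimension $3$.

Section \ref{sec:darboux} describes functorial tensors in Darboux coordinates, and section \ref{sec:univ} proves Theorem \ref{thm:univ}. The positive part of Theorem \ref{thm:range} is proved in section \ref{sec:cohom}. The counterexamples are in section \ref{sec:low} for $d\le3$, and in section \ref{sec:wheels}, with Theorem \ref{thm:wheels}, for $d\ge4$.

\section{Functorial tensors in Darboux coordinates}\label{sec:darboux}

Let $V=\R^d$. We write $p$ for a constant bivector on $V$, of any rank, and $\Gamma$ for the Christoffel symbols of $\nabla$. We give $\partial^j\Gamma$ the weight $j+1$. Let $\A_n^q$ be the space of $\GL(V)$-equivariant polynomials $P(p,\Gamma,\partial\Gamma,\dots)$ with values in $V^{\otimes q}$ and of degree $n$ in $p$. By classical invariant theory, it is spanned by contractions, and these have weight $2n-q$.

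\begin{lemma}\label{lem:restr}
Restriction to constant Poisson structures embeds the space of functorial $q$-tensors of degree $n$ into $\A_n^q$.
\end{lemma}

\begin{proof}
The Peetre--Slov\'ak theorem \cite{NS} says that a local operator between sections of bundles which preserves smooth families is, near each infinite jet, a smooth function of a finite jet. Apply it over $\wedge^2V\times V$, with $p$ as a parameter. Thus $P(p,\Gamma)(0)$ is a smooth function of $p$ and of a finite jet of $\Gamma$, when these are small. It is homogeneous of degree $n$ in $p$, and covariance under homotheties gives
\[
P\big(p,\lambda\Gamma(\lambda\,\cdot)\big)(0)=\lambda^{2n-q}P(p,\Gamma)(0).
\]
These two scalings bring any $(p,\Gamma)$ into the small region, and Taylor's formula shows that $P$ is a polynomial. It is equivariant and translation invariant. The restriction determines $P$, because the regular points of a Poisson manifold are dense and have Darboux charts.
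\end{proof}

Put $\tau_a=\Gamma^b_{ab}$. Listing the contractions, one finds
\begin{equation}\label{eq:low}
\A_1^2=\R\,p,\qquad \A_1^1=\R\,p^{ia}\tau_a\partial_i,\qquad \A_1^0=\R\,p^{ab}\partial_a\tau_b .
\end{equation}
For the last space, note that $\partial_c\Gamma^c_{ab}$, $\tau_a\tau_b$, $\Gamma^c_{ab}\tau_c$ and $\Gamma^c_{ae}\Gamma^e_{bc}$ are symmetric in $a,b$. In particular $C_1=\Lambda$ for every functorial star product, and every functorial vector field of degree $1$ is a multiple of $K=\nabla_a\Lambda^{ia}\partial_i$.

The Lie algebra of vector fields $X$ with $[X,p]=0$ acts on the tensor fields $P$ which depend on a connection, by
\[
X\cdot P=L_X\big(P(\nabla)\big)-\tfrac{d}{ds}\big|_{s=0}P(\nabla+sL_X\nabla).
\]
This action commutes with the Schouten bracket $[p,\cdot\,]$, and it kills the restrictions of functorial tensors. The affine part of $X$ at any point preserves $p$ and kills $\A^q_n$. So for $P\in\A_n^q$, the tensor $X\cdot P$ is a combination of contractions in which only the derivatives of $X$ of order at least $2$ occur.

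\begin{lemma}\label{lem:koszul}
Let $Q$ be a $\wedge^jV$-valued equivariant polynomial in $p$ and in the jets of some tensor fields on $V$, each term containing at least one of the fields. If $j\le d-2$ and $[p,Q]=0$, then $Q=[p,Z]$ for a polynomial $Z$ of the same kind.
\end{lemma}

\begin{proof}
We may assume that $Q$ is multilinear in $m\ge1$ fields. Replace the derivatives of the fields by covectors $k_1,\dots,k_m$, and put $k=\sum k_i$. Up to sign, $[p,\cdot\,]$ becomes the exterior product with the vector $pk$. We obtain the Koszul complex of the components of $pk$, with coefficients in a free $\R[p,k]$-module. The complex variety $\{pk=0\}$ has codimension $d-1$, so the Koszul cohomology vanishes in degrees less than $d-1$. Finally we project on the invariants of $\GL(V)$ and of the permutations of the fields.
\end{proof}

\section{Functorial tensors are universal}\label{sec:univ}

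\begin{prop}\label{prop:univ}
Let $d\ge2n$ and $P\in\A_n^q$. Suppose that, for every $p$, one has $X\cdot P=0$ whenever
\begin{itemize}
\item[(a)] $X$ is Hamiltonian, or
\item[(b)] $X=\xi(x)^2v$ with $v\in V$, $\xi\in V^*$ and $p\xi=0$.
\end{itemize}
Then $P$ is the restriction of a universal tensor.
\end{prop}

We shall extend $P$ to a cocycle of a Lie algebra of polyvector fields. The obstructions are computed by Kontsevich's translation of invariants into graphs.

Write polyvector fields as polynomials in the $x^i$ and in odd variables $\theta_i=\partial_i$. The weight of a monomial is its total degree in $(x,\theta)$ minus $2$. Let $\g$ be the graded Lie algebra spanned by the constant bivectors and the monomials of positive weight. Its Chevalley--Eilenberg algebra $C$ is freely generated by the coefficients of a generic element $p+\alpha$. Here $\alpha=\sum_{a\ge0}\alpha_a$ has positive weight, and the coefficients of the $a$-vector field $\alpha_a$ have degree $2-a$. The differential is
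\[
\delta p=0,\qquad -\delta\alpha=[p,\alpha]+\tfrac12[\alpha,\alpha].
\]
It preserves the part $C_m$ of weight $m$.

Let $E$ be the space of polynomials of a fixed multidegree in some auxiliary tensors, which may be even or odd. Each auxiliary tensor has at most one upper index, and its lower indices are divided into groups of symmetric indices. Let $r$ be the total number of these groups in a monomial of $E$. In the next lemma the degree is that of $C$.

\begin{lemma}\label{lem:graphs}
Let $m\ge1$ and $m+r\le d$. The cohomology of $\big((C_m\otimes E)^{\GL(V)},\delta\big)$ vanishes in degrees $\le1$, except in degree $1$ when $m=1$. In that case each class has a representative
\[
(\partial_a\partial_b\alpha_1^b)\,W^a,
\]
where $W^a$ is a combination of contractions of $p$ and the auxiliary tensors, in which the index $a$ belongs to an auxiliary tensor. If $\xi_aW^a=0$ whenever $p\xi=0$, then $W=0$.
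\end{lemma}

\begin{proof}
The invariants are spanned by complete contractions. Apart from the symmetries of the factors, all relations among these come from skewsymmetrising $d+1$ lower indices. There are at most $m+r\le d$ symmetric groups of lower indices, so these relations are trivial.

Draw each coefficient of $\alpha$ as a black vertex, with one half-edge for each index; it is at least trivalent. An edge is either the contraction of an upper index with a lower one, or the contraction of two lower indices through a factor $p$. Filter by the number of black vertices. The first differential comes from $[p,\alpha]$. It replaces an upper index at a black vertex by a lower index followed by $p$. It therefore preserves the graph obtained by forgetting which indices at the black vertices are upper. Fix such a graph and label its half-edges. Its complex is the tensor product of the following complexes, one for each edge.
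\begin{itemize}
\item For an edge with two black ends, the complex is a surjection $\R^2\to\R$. Its cohomology is spanned by the odd symmetric pairing $\partial_{\theta_i}\otimes\partial_{x^i}+\partial_{x^i}\otimes\partial_{\theta_i}$.
\item For an edge from a black vertex to a lower auxiliary index, it is an isomorphism $\R\to\R$, which is acyclic.
\item For any other edge it is $\R$, and no upper index of a black vertex is involved.
\end{itemize}
Forgetting the labels is an exact operation. So the first page is spanned by graphs in which the black vertices are joined by odd unoriented edges, and in which all legs leaving the black vertices end at upper auxiliary indices. A graph with $v$ black vertices and $e$ edges between them has degree $2v-e$.

The next differential comes from $\frac12[\alpha,\alpha]$. It splits a black vertex into two vertices which are at least trivalent. On a connected black component with first Betti number $g$ and $l$ labelled legs, this is the dual of the marked graph complex $G^{(g,l)}$ of Chan, Galatius and Payne. For $g\ge1$ and $(g,l)\ne(1,1)$, that complex has no homology on graphs with fewer than $2g$ edges \cite[Theorems 1.4 and 1.6]{CGP}; the case $l=0$ is due to Willwacher \cite{W1}. Since $2v-e=e-2g+2$, the cohomology lies in degrees $\ge2$. For $g=0$ the degree is $v+1\ge2$. For $(g,l)=(1,1)$ the only graph is one vertex with a loop and a leg. It is $\partial_a\partial_b\alpha_1^b$, of degree $1$ and weight $1$. Degrees add over components, which proves the assertions on cohomology.

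For the last assertion, polarise $W$, and replace the $r$ groups by powers of covectors $k_1,\dots,k_r$ and the upper indices by vectors $u_i$. Then $\xi_aW^a$ is a polynomial in the numbers $p(k_i,k_j)$, $k_j(u_i)$ and $\xi(u_i)$. Since $r+1\le d$, we can take $k_1,\dots,k_r,\xi$ independent, and these numbers then take arbitrary values under the condition $p\xi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:univ}]
Write $\g=\mathfrak f\oplus\mathfrak l\oplus\mathfrak n$, where $\mathfrak f$ consists of functions, $\mathfrak l$ of vector fields and $\mathfrak n$ of $a$-vector fields with $a\ge2$. The group of $\mathfrak l$ is the prounipotent group $G$ of formal diffeomorphisms of $(V,0)$ tangent to the identity. Consider the $\g$-module
\[
I=U\g/(U\g)\mathfrak n\cong U(\mathfrak f\oplus\mathfrak l).
\]
As a $\GL(V)$-module, its graded dual $I^*$ is the free graded commutative algebra on the coefficients of an element of $\mathfrak l$, in degree $0$, and of an element of $\mathfrak f$, in degree $1$. Its part of degree $0$ is the algebra $\R[G]$ of polynomials on $G$, with $\mathfrak l$ acting by left translations.

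Let $N$ stand for the jet at $0$ of a torsionfree connection whose Christoffel symbols vanish at $0$. Let $\mathcal C$ be the part of total weight $2n-q$ of
\[
\big(C\otimes I^*\otimes\R[N]\otimes V^{\otimes q}\big)^{\GL(V)}.
\]
It carries the Chevalley--Eilenberg differential $D=\delta+D_p+D_\alpha$, where $D_p$ and $D_\alpha$ come from the actions of $p$ and $\alpha$ on $I^*$. The terms of weight $\ge m$ in $C$ form a subcomplex $J_m$, and $J_m=0$ for large $m$. On $J_m/J_{m+1}$ the differential is $\delta+D_p$, and $D_p$ raises the degree in $I^*$.

Each generator of $I^*$ has one group of lower indices and weight $\ge1$. Each generator of $\R[N]$ has two groups and weight $\ge2$. We pair $V^{\otimes q}$ with $q$ covectors. Hence $m+r\le2n\le d$ throughout, and Lemma \ref{lem:graphs} applies. Filtering by the degree in $I^*$, which is nonnegative, we get $H^1(J_m/J_{m+1})=0$ for $m\ge2$. Therefore
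\begin{equation}\label{eq:J2}
H^1(J_2)=0 .
\end{equation}

Define $\tilde P\in\mathcal C^0$ by $\tilde P(p,\phi,N)=P(p,\phi_*N)(0)$ for $\phi\in G$. If $X\in\mathfrak l$ preserves $p$ and $X\cdot P=0$, then $\tilde P(p,\cdot,N)$ is killed by the left translation by $X$. The part of $I$ of degree $-1$ is spanned by the $fu$ with $f\in\mathfrak f$ and $u\in U\mathfrak l$. As $[\mathfrak l,\mathfrak n]\subset\mathfrak n$, one has $pu=0$ in $I$, so that $p\,fu=[p,f]\,u$. Thus (a) gives $D_p\tilde P=0$, and $D\tilde P=D_\alpha\tilde P$ is a cocycle of $J_1$.

Consider its image in $J_1/J_2$. The component of degree $0$ in $I^*$ is the derivative of $\tilde P$ under left translation by a quadratic vector field $\alpha_1$. It is $\delta$-closed, so by Lemma \ref{lem:graphs} it has the form
\[
(\partial_a\partial_b\alpha_1^b)\,W^a+\delta L,
\]
where $L$ is linear in $\alpha_2$, and hence $\delta L$ is linear in $[p,\alpha_1]$. Take $\alpha_1=\xi^2v$ with $p\xi=0$. Then $[p,\alpha_1]=0$, and (b) gives $\xi(v)\,\xi_aW^a=0$. So $W=0$. After subtracting $DL$, the remaining components have degree $\le0$ in $C$, and Lemma \ref{lem:graphs} removes them one after the other. So $D\tilde P$ is exact in $J_1/J_2$, and by \eqref{eq:J2} it is exact in $J_1$. We obtain a cocycle $\hat P\in\mathcal C^0$ with $\hat P\equiv\tilde P \bmod J_1$.

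Put $\pi=p+\alpha_2$. Let $F(\pi,\phi,N)$ be the polynomial obtained from $\hat P$ by setting all variables of nonzero degree to zero. For $X\in\mathfrak l$, Cartan's formula gives $L_X\hat P=D\iota_X\hat P$. The cochain $\iota_X\hat P$ has degree $-1$, so each of its monomials contains a coefficient of some $\alpha_a$ with $a\ge3$. The differential of such a coefficient vanishes when $[\pi,\pi]=0$ and $\alpha_3=\alpha_4=\dots=0$. Hence, for Poisson $\pi$, the polynomial $F$ is invariant under the diagonal action of $\mathfrak l$, and so of $G$, on $(\pi,\phi)$. This gives
\[
P(p,\phi_*N)(0)=F(p,\phi,N)=F(\phi^*p,\mathrm{id},N).
\]
Given $\nabla$, take for $\phi$ the jet of its exponential map at $0$, and $N=\phi^*\nabla$. The right hand side is an equivariant polynomial in the Taylor coefficients of the Poisson tensor and of the connection in normal coordinates. These coefficients are universal polynomials in the $\nabla^j\Lambda$ and the $\nabla^jR$.
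\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
The first assertion follows from Lemma \ref{lem:restr} and Proposition \ref{prop:univ}. For a universal tensor $P$, the polynomial $\tilde P(p,\phi,N)$ is a combination of contractions whose coefficients do not depend on the dimension. There are at most $2n$ groups of lower indices, so for $d\ge2n$ these contractions satisfy only the relations which hold in every dimension. With Lemma \ref{lem:restr} this proves the second assertion. Finally, at order $r\le n$, associativity and the equivalence relation are identities between tensors of degree $r$.
\end{proof}

\section{Equivalence at orders 2 and 3 -- Functorial Poisson cohomology}\label{sec:cohom}

\begin{defi}
The space $H^2_n(d)$ consists of the functorial bivectors $Q$ of degree $n$ in dimension $d$ with $[\Lambda,Q]=0$, modulo the $[\Lambda,Y]$ with $Y$ a functorial vector field of degree $n-1$.
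\end{defi}

The following standard lemma is used in \cite{ACG} for universal star products.

\begin{lemma}\label{lem:standard}
If $H^2_j(d)=0$ for $2\le j\le n$, all functorial star products in dimension $d$ are equivalent at order $n$.
\end{lemma}

\begin{proof}
Suppose that $*$ and $*'$ agree below order $j\ge2$. Then $C'_j-C_j$ is a Hochschild cocycle. The Hochschild differential acts on the associated tensors by a $\GL(V)$-equivariant linear map. Splitting this map equivariantly, we write $C'_j-C_j$ as the sum of a functorial bivector $Q$ and the coboundary of a functorial operator $B$. Associativity at order $j+1$ gives $[\Lambda,Q]=0$, so $Q=L_Y\Lambda$ with $Y$ functorial. Conjugating $*$ by $\exp(\nu^{j-1}Y)$ and then by $\Id\pm\nu^jB$ makes the two products agree at order $j$.
\end{proof}

\begin{lemma}\label{lem:U}
Let $p\ne0$ and $p\xi=0$. Let $U=U_1+U_2$ be a vector field, where $U_1^i=c\,p^{ia}p^{bj}\partial_b\Gamma^e_{ja}\xi_e$ with $c\in\R$, and $U_2$ is quadratic in the undifferentiated $\Gamma$, with constant coefficients. If $[p,U]=0$ for all $\Gamma$, then $U=0$.
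\end{lemma}

\begin{proof}
Scaling $\Gamma$ shows that both $U_1$ and $U_2$ preserve $p$. Take linear Darboux coordinates, with $p=\partial_1\wedge\partial_2+\cdots$. If $\xi\neq0$, choose $\Gamma$ with $\xi_e\Gamma^e_{11}=x_2^2$ and the other $\xi_e\Gamma^e_{ab}$ zero. Then $U_1=2c\,x_2\partial_2$, so $c=0$. Next take $\Gamma=f\Gamma_0$ with $\Gamma_0$ constant. Then $U_2=f^2u$ with $u$ constant, and $[p,f^2]\wedge u=0$ for all $f$. Since $p$ has rank at least $2$, we get $u=0$.
\end{proof}

\begin{prop}\label{prop:H}
One has $H^2_2(d)=0$ for $d\ge2$, and $H^2_3(d)=0$ for $d\ge4$.
\end{prop}

\begin{proof}
Let $Q$ be a cocycle. By Lemma \ref{lem:restr} we may compute with constant Poisson structures.

\emph{Degree $2$.} If $d\ge4$, Lemma \ref{lem:koszul} gives $Q=[p,Z]$ with $Z\in\A^1_1$, and $Z$ is a multiple of $K$.

If $d=3$, let $p\neq0$ and $p\xi=0$. The vector field $U=[Q,\xi]$ preserves $p$. In a nonzero contraction $\xi$ must meet the upper index of a $\Gamma$, so $U$ has the form of Lemma \ref{lem:U}, and $U=0$. Thus $Q$ is pointwise proportional to $p$; this also holds for $d=2$. Since $Q$ is a polynomial of degree $2$ in $p$, it follows that $Q=Fp$ with $F\in\A^0_1$. By \eqref{eq:low}, $Q$ is a multiple of $(p^{ab}\partial_a\tau_b)\,p$. For $p$ of rank $2$ this bivector is $\pm[p,K]$.

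\emph{Degree $3$, $d\ge4$.} We use a descent, as in local BRST cohomology \cite{BBH}. By Lemma \ref{lem:koszul}, $Q=[p,Z]$ with $Z\in\A^1_2$. If $X$ preserves $p$, then
\begin{equation}\label{eq:closed}
[p,X\cdot Z]=X\cdot Q=0 .
\end{equation}
Since $Z$ has degree $2$ and $d\ge4$, it suffices to check conditions (a) and (b) of Proposition \ref{prop:univ}.

Let $X_f=\{f,\cdot\,\}$. By \eqref{eq:closed} and Lemma \ref{lem:koszul}, $X_f\cdot Z=[p,h(f)]$, where $h(f)$ is a combination of contractions of $p\otimes p$ with $\partial^jf$ and a monomial of weight $4-j$ in the jets of $\Gamma$. If $f$ is a polynomial of degree $\le2$, then $X_f$ is affine, so $h(f)$ is a Casimir function. It has compact support when $\Gamma$ has, and so it vanishes. Hence there are no terms with $j\le2$. The contraction with $j=4$ is zero, and only one term remains:
\[
h(f)=c\,p^{ab}p^{ij}\,\partial_a\partial_i\partial_ef\ \Gamma^e_{bj}.
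\]
Since $[X_f,X_g]=X_{\{f,g\}}$, the function $X_f\cdot h(g)-X_g\cdot h(f)-h(\{f,g\})$ is a Casimir. At $\Gamma=0$ it equals
\[
-2c\,p^{ai}p^{bj}p^{ek}\,\partial_a\partial_b\partial_ef\ \partial_i\partial_j\partial_kg .
\]
For $p=\partial_1\wedge\partial_2$, $f=x_1^4$ and $g=x_2^3$, this is $-288\,c\,x_1$. So $c=0$, and (a) holds.

Let $X=\xi^2v$ with $p\xi=0$ and $p\neq0$. Then $U=X\cdot Z$ is a combination of contractions of $p,p,\xi,\xi,v$ with $\partial\Gamma$ or with $\Gamma\otimes\Gamma$. In a nonzero term containing $\partial\Gamma$, one $\xi$ meets $v$ and the other meets the upper index of $\Gamma$. So $U$ has the form of Lemma \ref{lem:U}, and it vanishes by \eqref{eq:closed}. This is (b).
\end{proof}

Lemma \ref{lem:standard} and Proposition \ref{prop:H} prove the positive part of Theorem \ref{thm:range}. The primitives found above are universal. So, if the two star products are universal, the equivalence is universal too, possibly with loops.

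\section{An example at order 3 in dimensions 2 and 3}\label{sec:low}

Let $d\in\{2,3\}$, and let $*$ be a universal star product of no-loop type. Put
\[
F=\Lambda^{ab}\Lambda^{ij}R^k_{abl}R^l_{ijk}.
\]
In these dimensions the product of a Poisson tensor by any function is Poisson. So $*$ stays associative when $\Lambda$ is replaced by $(1+sF)\Lambda$. At each order in $\nu$ this is a polynomial identity in $s$, and we may put $s=\nu^2$. We obtain a universal star product $*'$ of no-loop type in dimension $d$, with $C'_2=C_2$ and $C'_3=C_3+F\Lambda$.

\begin{prop}\label{prop:low}
The star products $*$ and $*'$ are not equivalent at order $3$.
\end{prop}

\begin{proof}
On the torus $(\R/2\pi\mathbb Z)^d$ take $\Lambda=\partial_1\wedge\partial_2$, and the connection whose only nonzero symbol is $\Gamma^1_{11}=\sin x_2$. Then $F=4\cos^2x_2$ and $K=-\sin x_2\,\partial_2$.

Suppose that $T$ is an equivalence. The equation at order $1$ says that $T_1$ is a vector field, so $T_1=cK$. The skewsymmetric part of the equation at order $2$ gives $c\,L_K\Lambda=0$, so $c=0$. Then $T_2$ is a vector field $Y$, and the skewsymmetric part of the equation at order $3$ gives $F\Lambda=L_Y\Lambda$. Hence $F=-\partial_1Y^1-\partial_2Y^2$ has integral zero, which is false.
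\end{proof}

\section{Construction of inequivalent universal star products}\label{sec:wheels}

Let $\gamma$ be a graph cocycle as in the introduction. A graph acts on the polyvector fields of $\R^d$: one argument is placed at each vertex, and each edge acts by $\partial_{\theta_i}\otimes\partial_{x^i}+\partial_{x^i}\otimes\partial_{\theta_i}$. We view the two terms as the two orientations of the edge, from $\partial_\theta$ to $\partial_x$. The formal vector field
\[
\alpha\longmapsto\sum_w\frac1{(w+1)!}\,\gamma_w(\alpha,\dots,\alpha)
\]
commutes with $\alpha\mapsto[\alpha,\alpha]$. Its flow at time $1$ is an $L_\infty$ automorphism $G_\gamma$ of the Schouten algebra \cite{K1,W1}.

Let $\mathcal U$ be Kontsevich's formality morphism, and let $*_\alpha$ be the star product which it gives for a formal Poisson structure $\alpha=\nu\alpha_{(1)}+\nu^2\alpha_{(2)}+\cdots$. The components of $\mathcal U$ with at least two arguments vanish if all arguments are vector fields, or if one of them is an affine vector field. The $\gamma_w$ have the same two properties, because their vertices are at least trivalent; this observation is used in \cite{J}. So $\mathcal U\circ G_\gamma$ has them too, and it is given by graphs without loops.

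The globalisation of \cite{CFT}, as described in \cite[section 5]{ACG}, therefore applies to $\mathcal U\circ G_\gamma$. It gives a universal star product of no-loop type, which we call $*^\gamma$. For the standard flat connection, the vertical vector fields which enter that construction are constant. All its corrections then vanish, and $*^\gamma=*_{G_\gamma(\nu\Lambda)}$.

\begin{lemma}\label{lem:reduce}
If $*^\gamma$ and $*^{\tilde\gamma}$ are locally equivalent at order $n$, there are vector fields $Y(\Lambda)=\sum_{r=1}^n\nu^rY_r(\Lambda)$, which commute with restriction and are smooth in smooth families, such that
\begin{equation}\label{eq:gauge}
G_{\tilde\gamma}(\nu\Lambda)\equiv e^{L_{Y(\Lambda)}}G_\gamma(\nu\Lambda)\mod\nu^{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be a vector field, $\alpha$ a formal Poisson structure and $\alpha^s=e^{s\nu^rL_Z}\alpha$. By the formality equations, the derivative of $*_{\alpha^s}$ in $s$ is its Gerstenhaber bracket with the operator $\sum_{j\ge0}\frac1{j!}\,\mathcal U_{j+1}(\nu^rZ,\alpha^s,\dots,\alpha^s)$. Integration gives an equivalence $S=\Id+\nu^rZ+\cdots$ from $*_\alpha$ to $*_{\alpha^1}$, whose coefficients are differential polynomials in $Z$ and $\alpha$.

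Start with $\alpha=G_\gamma(\nu\Lambda)$, $\beta=G_{\tilde\gamma}(\nu\Lambda)$ and $T=T^\Lambda$. Suppose that $\alpha\equiv\beta$ and $T\equiv\Id$ modulo $\nu^r$, with $1\le r\le n$. The skewsymmetric part of the equivalence relation at order $r$ gives $\alpha_{(r)}=\beta_{(r)}$, and the symmetric part says that $T_r$ is a vector field $Z$. Replacing $\alpha$ by $e^{\nu^rL_Z}\alpha$ and $T$ by $TS^{-1}$ increases $r$ by one. At the end we combine the exponentials by the Campbell--Hausdorff formula. Every step is local and preserves smooth families.
\end{proof}

We test \eqref{eq:gauge} near one linear Poisson structure. Let $d\ge4$, write the coordinates as $(t,x_1,x_2,x_3,z)$ with $z\in\R^{d-4}$, and put
\[
A=x_1\partial_1+x_2\partial_2-2x_3\partial_3,\qquad \Lambda_0=\partial_t\wedge A,\qquad \bb=[\Lambda_0,\cdot\,].
\]

\begin{lemma}\label{lem:linear}
The map $G_\gamma$ fixes $\nu\Lambda_0$. Its differential there is $e^{\gamma'}$, where $\gamma'=\sum_w\frac{\nu^w}{w!}\gamma_w(\,\cdot\,,\Lambda_0,\dots,\Lambda_0)$ commutes with $\bb$. On functions,
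\[
\gamma'=\sum_{w\ \mathrm{odd}}\kappa_w\,c_w(\gamma)\,\nu^w\partial_t^w ,
\]
with nonzero constants $\kappa_w$ which do not depend on $\gamma$.
\end{lemma}

\begin{proof}
In a nonzero term, a vertex carrying $\Lambda_0$ has at most two outgoing edges and at most one incoming edge. Being at least trivalent, it has exactly these. As $2w>w+1$, it follows that $\gamma_w(\Lambda_0,\dots,\Lambda_0)=0$. So $\nu\Lambda_0$ is a common zero of the two commuting vector fields above, and linearisation gives the first two assertions.

Now place a function at one vertex. The other $w$ vertices receive $w$ edges, so the function receives the remaining $w$. The graph is simple, so there is one from each vertex. The other edges form disjoint cycles, and there is just one cycle because the graph has no cut vertex. So the graph is a wheel, with the function at the hub and an oriented rim.

For even $w$ the wheel is zero in $\mathrm{GC}_2$. For odd $w$ its automorphisms act on the edges by even permutations, and they permute these configurations transitively. All the contributions are therefore equal. The result is a nonzero multiple of $c_w(\gamma)$ times the operator with symbol $\operatorname{tr}M(k)^w$, where $M(k)^i_l=\partial_l\Lambda_0^{ij}k_j$. The eigenvalues of $M(k)$ are $-k_t,-k_t,2k_t$ and $0$. So the symbol is $(2^w-2)k_t^w$.
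\end{proof}

\begin{lemma}\label{lem:division}
Consider differential operators whose coefficients are formal power series at the origin. If $B$ takes values in vector fields and $\bb\circ B=0$, then $B=\bb\circ H$ for an operator $H$ with values in functions. If $H$ takes values in functions and $\bb\circ H=0$, then $H=0$.
\end{lemma}

\begin{proof}
We may treat each component of the argument separately. Up to sign, the symbol of $\bb$ is the exterior product with $\lambda=\Lambda_0k$. This gives the second assertion. Up to constants, the nonzero components of $\lambda$ are
\[
x_1k_t,\quad x_2k_t,\quad x_3k_t,\quad x_1k_1+x_2k_2-2x_3k_3 .
\]
They have no common factor in the factorial ring $\R[[t,x,z]][k]$. The principal symbol $\sigma$ of $B$ satisfies $\lambda\wedge\sigma=0$, so $\sigma=h\lambda$ with $h$ in this ring. Subtracting $\bb\circ H$, where $H$ has symbol $\pm h$, lowers the order of $B$. We conclude by induction; in order $0$ one has $h=0$.
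\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wheels}]
Take $Y$ as in Lemma \ref{lem:reduce}. For a vector field $X$, choose a smooth family of local diffeomorphisms $\phi_s$ with $\phi_0=\mathrm{id}$ and initial velocity $X$, and put
\[
B(X)=\tfrac d{ds}\big|_{s=0}Y(\phi_s^*\Lambda_0).
\]
This does not depend on the family: write $\phi_s=\mathrm{id}+sX_s$ and apply the chain rule to the family $\mathrm{id}+s_1X_{s_2}$, which is constant on $s_1=0$. The family $\mathrm{id}+s_1X+s_2X'$ shows that $B$ is linear. It is local, so by Peetre's theorem it is a differential operator near the origin. If $X$ is Hamiltonian we can take its flow for $\phi_s$. Hence $B\circ\bb=0$ on functions.

Put $Y^0=Y(\Lambda_0)$. We divide \eqref{eq:gauge} by $\nu$ and compute modulo $\nu^n$ from now on. At $\Lambda=\Lambda_0$, Lemma \ref{lem:linear} gives $e^{L_{Y^0}}\Lambda_0=\Lambda_0$. So the operator
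\[
\Delta=e^{-L_{Y^0}}e^{\tilde\gamma'}-e^{\gamma'}
\]
on polyvector fields commutes with $\bb$. Now differentiate \eqref{eq:gauge} along $\phi_s^*\Lambda_0$, whose velocity is $-\bb X$. We get
\[
\Delta\,\bb X=\bb\,B_1(X),\qquad B_1=\frac{1-e^{-\operatorname{ad}Y^0}}{\operatorname{ad}Y^0}\circ B .
\]
Replace all coefficients by their Taylor series at the origin. By Lemma \ref{lem:division}, $\Delta-B_1=\bb\circ H$ on vector fields, for some differential operator $H$. Apply this to $X=\bb f$. Since $B_1(\bb f)=0$, we find $\bb(\Delta f-H\bb f)=0$ for all $f$. Lemma \ref{lem:division} then gives an identity of differential operators on functions,
\[
\Delta=H\circ\bb .
\]
So $\Delta$ lies in the left ideal generated by $A$ and the $x_i\partial_t$.

Let these operators act on $\R[[t,z]][\partial_1,\partial_2,\partial_3]\,\delta_0$, where $\delta_0$ is the Dirac mass in the variables $x_1,x_2,x_3$. One has $x_i\delta_0=0$, and $A\delta_0=0$ because $A$ is traceless. Hence $\Delta$ kills the subspace $\mathcal Z=\R[[t]]\,\delta_0$. By Lemma \ref{lem:linear}, $\gamma'$ and $\tilde\gamma'$ commute with each other and preserve $\mathcal Z[\nu]/(\nu^n)$. On this space we therefore have $e^{Y^0}=e^{\tilde\gamma'-\gamma'}$. Taking logarithms,
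\[
Y^0=\sum_{w\ \mathrm{odd},\ 3\le w<n}\kappa_w\big(c_w(\tilde\gamma)-c_w(\gamma)\big)\,\nu^w\partial_t^w\qquad\text{on }\mathcal Z .
\]
The space $\mathcal Z$ is stable under multiplication by $t$. The left hand side is a vector field, so its double commutator with $t$ vanishes. The double commutator of $\partial_t^w$ with $t$ is $w(w-1)\partial_t^{w-2}$, which is not zero on $\mathcal Z$. So $c_w(\tilde\gamma)=c_w(\gamma)$ for all odd $w<n$.
\end{proof}

Take $\gamma=0$, and for $\tilde\gamma$ the tetrahedron, which is the wheel with three spokes. The two star products are not equivalent at order $4$ in any dimension $d\ge4$. Together with section \ref{sec:cohom} and Proposition \ref{prop:low}, this completes the proof of Theorem \ref{thm:range}.

\begin{cor}
Let $d\ge4$. For each odd $w\ge3$ fix a cocycle $\sigma_w$ with $w+1$ vertices and $c_w(\sigma_w)=1$.
\begin{enumerate}
\item The star products defined by $\sum a_w\sigma_w$ and $\sum a'_w\sigma_w$ are equivalent at order $n$ in dimension $d$ if and only if $a_w=a'_w$ for all $w<n$.
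\item The equation $\sigma_w(\Lambda,\dots,\Lambda)=[\Lambda,Y(\Lambda)]$ has no solution $Y$ which is defined for all Poisson structures on open sets of $\R^d$, commutes with restriction and is smooth in smooth families.
\end{enumerate}
\end{cor}

\begin{proof}
The cocycle $\sigma_w$ contributes only from order $w+1$ on, so the first statement follows from Theorem \ref{thm:wheels}. A solution $Y$ as in the second would give \eqref{eq:gauge} for $\gamma=0$, $\tilde\gamma=\sigma_w$ and $n=w+1$, which the proof of that theorem excludes.
\end{proof}

\end{document}
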